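\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\maxroot}{maxroot}

\title{Ramanujan Bounds for All Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every degree sequence of average degree $d>2$ is realized by a multigraph whose random walk has second eigenvalue at most $2\sqrt{d-1}/d$. Nothing is assumed about the individual degrees. For bipartite sequences we obtain the biregular Ramanujan bound, evaluated at the two average degrees. This bound is asymptotically sharp for biregular sequences, and it is within a factor $2+o(1)$ of optimal for every sequence whose degrees are small compared with the number of vertices. The proof has three parts:
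(1) a realization is encoded as one permutation acting on two matrices indexed by half-edges;
(2) the interlacing and quadrature theorems of Marcus, Spielman and Srivastava reduce the problem to the spectra of these two matrices, which depend only on the numbers of vertices and edges; and
(3) an exact formula for the conditional expected characteristic polynomials gives a deterministic polynomial time construction.
\end{abstract}

\section{Introduction}

The degrees of a graph limit how well it can expand. For a large $d$-regular graph, the second eigenvalue of the random walk cannot be much smaller than $2\sqrt{d-1}/d$, and Ramanujan graphs meet this bound. This paper asks the same question when the degrees are prescribed but unequal: how small can the second eigenvalue be among all graphs with a given degree sequence?

The two usual sources of expanders do not answer it. Coverings can only produce sequences that repeat the degrees of a smaller graph. Random graphs are held back by their worst neighborhoods. For instance, if the degrees are bounded and a positive fraction of them equal $2$, then a random realization contains long paths of vertices of degree $2$, and its spectral gap tends to zero however large the average degree is.

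We prove that the Ramanujan bound for the \emph{average} degree can always be met. Our tool is the method by which Marcus, Spielman and Srivastava \cite{IF4} found bipartite Ramanujan graphs of all sizes. They showed that the expected characteristic polynomial of $S+\Pi T\Pi^T$, for a random permutation $\Pi$, comes from an interlacing family and depends only on the spectra of $S$ and $T$. This requires the all ones vector to be an eigenvector of both matrices, which for adjacency matrices means regularity. We let $\Pi$ act on half-edges instead of vertices. The relevant matrices are then two projections that fix the all ones vector for every degree sequence. Since the spectrum of a projection is determined by its rank, the individual degrees drop out of the calculation.

\subsection{Summary of Results}

A \emph{bipartite degree sequence} consists of positive integers $a_1,\dots,a_\ell$ and $b_1,\dots,b_r$ with a common sum $m\ge 2$. Its average degrees are
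\[
c=m/\ell \qquad\text{and}\qquad d=m/r .
\]
A \emph{realization} is a bipartite multigraph with these degrees, that is, a nonnegative integer matrix $B$ with row sums $a_u$ and column sums $b_v$. Let $D_a$ and $D_b$ be the diagonal matrices of degrees. The largest singular value of $D_a^{-1/2}BD_b^{-1/2}$ is $1$. We write $\sigma(B)$ for the second largest, with $\sigma(B)=0$ if $\ell=1$ or $r=1$. Thus $\sigma(B)$ is the largest absolute value of an eigenvalue of the random walk after one copy each of $1$ and $-1$ is removed.

\begin{theorem}\label{thm:main}
Every bipartite degree sequence with $\ell+r<m$ has a realization $B$ with
\[
\sigma(B)\le \frac{\sqrt{c-1}+\sqrt{d-1}}{\sqrt{cd}} .
\]
Such a realization can be found deterministically in time polynomial in $m$.
\end{theorem}

Under the hypothesis the right side is less than $1$. Among sequences with a connected realization, the hypothesis excludes only those of trees and unicyclic graphs.

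For fixed integers $c$ and $d$, the biregular Alon--Boppana theorem \cite{FL,Gre} shows that the bound is asymptotically attained by the sequence with all $a_u=c$ and all $b_v=d$. So among sequences with these averages, the biregular one is asymptotically the hardest to realize by an expander. The next theorem shows that other sequences are not much easier.

\begin{theorem}\label{thm:lower}
Every realization $B$ of every bipartite degree sequence satisfies
\[
\sigma(B)^2\ \ge\ \max\left\{\frac1c-\frac{\max_v b_v}{m},\ \ \frac1d-\frac{\max_u a_u}{m}\right\}.
\]
\end{theorem}

Suppose that $c\le d$, that $\ell+r<m$, and that $\max_v b_v=o(\ell)$. Then the two theorems give
\begin{equation}\label{eqn:window}
\frac{1-o(1)}{\sqrt c}\ \le\ \min_B\sigma(B)\ \le\ \frac1{\sqrt c}+\frac1{\sqrt d}\ \le\ \frac{2}{\sqrt c}.
\end{equation}
This determines the optimum asymptotically when $d/c\to\infty$, and within a factor $2+o(1)$ in general. In Section \ref{sec:lower} we show that both ends of \eqref{eqn:window} are approached with $c=d$. Hence the factor $2$ cannot be removed from an estimate that uses only the average degrees.

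For graphs that need not be bipartite we allow loops. A loop adds $2$ to the degree of its vertex and to the diagonal of the adjacency matrix $A$. We write $D$ for the diagonal matrix of degrees.

\begin{corollary}\label{cor:nonbip}
Consider a sequence of $n\ge2$ positive integers with even sum and average $d$.
\begin{enumerate}
\item If $d>2$, it is the degree sequence of a multigraph with $\lambda_2(D^{-1/2}AD^{-1/2})\le 2\sqrt{d-1}/d$.
\item If $d>4$, it is the degree sequence of a multigraph in which all eigenvalues of $D^{-1/2}AD^{-1/2}$ other than the largest have absolute value at most $(2\sqrt{2d-4}+1)/d$.
\end{enumerate}
Both multigraphs can be found in time polynomial in the number of edges.
\end{corollary}

Theorem \ref{thm:lower}, applied with $B=A$, shows that the second part has the right order whenever the largest degree is $o(n)$.

Our method also applies to the adjacency matrix and to the Ihara zeta function. The poles of the latter inside the unit disc are the zeros of the determinant of
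\[
H(t)=I-tA+t^2(D-I);
\]
see \cite{Bass,Ter}.

\begin{theorem}\label{thm:ihara}
For every bipartite degree sequence and every $t\in(0,1)$, there is a realization for which $H(t)$ has at most one negative eigenvalue. If the largest degree is $q+1\ge3$, there is a realization with $\lambda_2(A)\le2\sqrt q$ for which the zeros of $\det H$ in the disc $|t|<1/\sqrt q$ consist of at most one pair $\pm R$.
\end{theorem}

The last property is the \emph{weak graph theory Riemann hypothesis} of \cite{HST,Ter}. So every such degree sequence has a realization satisfying it.

The results have two limitations. As in \cite{IF4}, the realizations may have multiple edges, and we do not prove the same bounds for simple graphs. Also, for an individual sequence with $c$ comparable to $d$, we do not locate the optimum inside the range \eqref{eqn:window}.

\subsection{Related Work}

Ramanujan graphs were first constructed by Lubotzky, Phillips and Sarnak \cite{LPS} and by Margulis \cite{Mar}. Interlacing families gave bipartite examples of all degrees \cite{IF1} and then of all sizes \cite{IF4}. Cohen \cite{Coh} made the second construction run in polynomial time, and Xu \cite{Xu} recently did the same for the first. In the nonbipartite regular case, Huang, McKenzie and Yau \cite{HMY} proved that a random graph is Ramanujan with probability bounded away from zero, and a deterministic construction appears in \cite{OAI}.

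The closest earlier results are those of Hall, Puder and Sawin \cite{HPS} and of Gribinski and Marcus \cite{GM}. The former show that a connected loopless graph has coverings of every order whose new eigenvalues are at most the spectral radius of its universal cover. The latter construct biregular Ramanujan graphs of all sizes when one degree divides the other. For biregular sequences, the existence statement of Theorem \ref{thm:main} follows from \cite{HPS}. For other sequences, coverings apply only when the multiplicities of the degrees have a common factor, and they inherit the eigenvalues of the base graph. Moreover, Lubotzky and Nagnibeda \cite{LN} found irregular trees that have finite quotients but no Ramanujan ones.

Upper bounds for general degree sequences have come from random graphs. Broder, Frieze, Suen and Upfal \cite{BFSU} obtain $O(1/\sqrt d)$ when the degrees lie within a constant factor of each other. Gkantsidis, Mihail and Saberi \cite{GMS} obtain constant conductance when the minimum degree is at least $3$. In the model with given expected degrees, Chung, Lu and Vu \cite{CLV} obtain $O(1/\sqrt d)$ when the smallest expected degree grows at least polylogarithmically. Coja-Oghlan and Lanka \cite{CL} show that in the sparse range the gap vanishes, although a large subgraph expands well. Spectral sparsification \cite{BSS} gives sparse expanders whose degrees are approximately prescribed, but it needs real edge weights. We know of no earlier bound of order $1/\sqrt d$ for unweighted graphs with arbitrary exact degrees, and of none with the Ramanujan constant.

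Lower bounds of Alon--Boppana type for irregular graphs are due to Hoory \cite{Hoo} for the adjacency matrix, and to Young \cite{You} and Jiang \cite{Jia} for the random walk. Theorem \ref{thm:lower} is a cruder second moment bound, which has the advantage of depending only on the average degree.

\subsection{Outline of the Paper}

Section \ref{sec:prelim} states the results that we take from \cite{IF1,IF4,FF}. In Section \ref{sec:glue} we extend the argument of \cite{IF4} from matrices with constant row sums to arbitrary nonnegative symmetric matrices. In Section \ref{sec:ram} we apply this to half-edges and obtain all the existence statements. Section \ref{sec:alg} gives the algorithm, and Section \ref{sec:lower} gives the lower bounds.

\section{Preliminaries}\label{sec:prelim}

We write $\chi(S)$ for the polynomial $\det(xI-S)$, and $\lambda_k$ for the $k$th largest eigenvalue or root. The all ones vector is $\one$, and $J=\one\one^T/m$. For a symmetric $m\times m$ matrix $S$, we let $\hat S$ be its compression to $\one^\perp$.

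\subsection{Interlacing for Permutations}

A \emph{random swap} equals a fixed transposition with some probability and the identity otherwise.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4, Lemma 3.5]{IF4}}]\label{thm:swap}
Let $S$ and $T$ be symmetric, and let $\Pi$ be a product of independent random swaps. Then $f=\E\,\chi(S+\Pi T\Pi^T)$ is real-rooted, and for each $k$ some outcome satisfies $\lambda_k(S+\Pi T\Pi^T)\le\lambda_k(f)$. A uniformly random permutation of any set of indices is distributed as such a product.
\end{theorem}

\begin{lemma}[{\cite[Section 4]{IF1}}]\label{lem:common}
Let $f$ and $g$ be monic polynomials of the same degree, all of whose convex combinations are real-rooted. Then $\min\{\maxroot f,\maxroot g\}\le\maxroot h$ for each convex combination $h$.
\end{lemma}

\subsection{Quadrature and Cauchy Transforms}

For symmetric matrices $X$ and $Y$ of the same size, the finite free convolution $\chi(X)\boxplus\chi(Y)$ is $\E\,\chi(X+QYQ^T)$, where $Q$ is a Haar orthogonal matrix. It is real-rooted \cite{FF}.

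\begin{theorem}[{\cite[Theorem 4.1]{IF4}}]\label{thm:quad}
Let $S$ and $T$ be symmetric, with $S\one=\gamma\one$ and $T\one=\gamma'\one$. For a uniformly random permutation $\Pi$,
\[
\E\,\chi(S+\Pi T\Pi^T)=(x-\gamma-\gamma')\,\bigl(\chi(\hat S)\boxplus\chi(\hat T)\bigr).
\]
\end{theorem}

For a real-rooted polynomial $f$, put $\G_f(z)=f'(z)/(f(z)\deg f)$. Above the largest root this function decreases from $\infty$ to $0$. We denote its inverse on that interval by $\K_f$, so that $\K_f(w)>\maxroot f$ for all $w>0$. We abbreviate $\G_{\chi(S)}$ and $\K_{\chi(S)}$ to $\G_S$ and $\K_S$.

\begin{theorem}[\cite{FF}; stated as Theorem 2.7 in \cite{IF4}]\label{thm:K}
For real-rooted $f$ and $g$ of the same degree and all $w>0$,
\[
\K_{f\boxplus g}(w)\le\K_f(w)+\K_g(w)-1/w .
\]
\end{theorem}

\section{Permuted Sums of Nonnegative Matrices}\label{sec:glue}

This section proves the following statement, in which no assumption is made on row sums.

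\begin{theorem}\label{thm:glue}
Let $S$ and $T$ be symmetric $m\times m$ matrices with nonnegative entries, where $m\ge2$. There is a permutation matrix $\Pi$ such that, for all $w>0$,
\[
\lambda_2(S+\Pi T\Pi^T)\le\K_S(w)+\K_T(w)-1/w .
\]
\end{theorem}

We will compress both matrices to $\one^\perp$. Nonnegativity ensures that this costs nothing.

\begin{lemma}[Compression lowers the Cauchy transform]\label{lem:compress}
If $S$ is symmetric with nonnegative entries, then $\K_{\hat S}(w)\le\K_S(w)$ for all $w>0$.
\end{lemma}

\begin{proof}
Fix $z>\lambda_1(S)$, and put $R=(zI-S)^{-1}$ and $e=\one/\sqrt m$. Cramer's rule in an orthonormal basis containing $e$ gives $\chi(\hat S)(z)=\chi(S)(z)\,e^TRe$. Taking logarithmic derivatives and using the Cauchy--Schwarz inequality,
\[
(m-1)\,\G_{\hat S}(z)=\tr R-\frac{e^TR^2e}{e^TRe}\le\tr R-e^TRe .
\]
By the Perron--Frobenius theorem, $z$ exceeds the spectral radius of $S$. So $R=\sum_{j\ge0}z^{-j-1}S^j$ has nonnegative entries, and $e^TRe\ge\tr R/m$. It follows that $\G_{\hat S}(z)\le\tr R/m=\G_S(z)$. Now take $z=\K_S(w)$, and use that $\G_{\hat S}$ is decreasing above $\lambda_1(\hat S)\le\lambda_1(S)$.
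\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $\mu$ be the largest root of $\chi(\hat S)\boxplus\chi(\hat T)$. By Theorem \ref{thm:K} and Lemma \ref{lem:compress},
\begin{equation}\label{eqn:mu}
\mu\le\K_S(w)+\K_T(w)-1/w\qquad\text{for all }w>0 .
\end{equation}
Set
\[
S_0=(I-J)S(I-J),\qquad T_0=(I-J)T(I-J),
\]
and choose $\gamma>\max\{\mu,\|S\|+\|T\|\}$. Every permutation matrix commutes with $J$. Hence the eigenvalues of $S_0+\gamma J+\Pi T_0\Pi^T$ are $\gamma$, which is the largest, together with those of the compression of $S+\Pi T\Pi^T$ to $\one^\perp$.

By Theorem \ref{thm:quad}, the expected characteristic polynomial of this matrix has second largest root $\mu$. Theorem \ref{thm:swap} therefore gives a permutation for which the compression of $S+\Pi T\Pi^T$ has largest eigenvalue at most $\mu$. By Cauchy interlacing, $\lambda_2(S+\Pi T\Pi^T)\le\mu$.
\end{proof}

\section{Ramanujan Bounds}\label{sec:ram}

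\subsection{Half-Edges}

We use the configuration model \cite{Bol}. Give the left vertex $u$ a set of $a_u$ half-edges and the right vertex $v$ a set of $b_v$ half-edges, numbered $1,\dots,m$ on each side. Let $F_a$ be the $m\times\ell$ zero-one matrix recording which vertex owns each left half-edge. Define the $m\times r$ matrix $F_b$ in the same way. Each permutation matrix $\Pi$ gives a realization $B=F_a^T\Pi F_b$, and the matrix $W=[\,F_a\ \ \Pi F_b\,]$ satisfies
\begin{equation}\label{eqn:signless}
W^TW=\begin{bmatrix}D_a&B\\ B^T&D_b\end{bmatrix}=D+A .
\end{equation}

All our upper bounds come from the next theorem, by choosing weights on the vertices.

\begin{theorem}\label{thm:weighted}
Let $\Omega=\Omega_a\oplus\Omega_b$ be a diagonal matrix of positive vertex weights $\omega_u,\omega_v$. Suppose that $y,z,w>0$ satisfy $y\omega_u>a_u$ for all left vertices $u$, $z\omega_v>b_v$ for all right vertices $v$, and
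\begin{equation}\label{eqn:cond}
1+\frac1m\sum_u\frac{a_u}{y\omega_u-a_u}\le wy,
\qquad
1+\frac1m\sum_v\frac{b_v}{z\omega_v-b_v}\le wz .
\end{equation}
Put $\lambda=y+z-1/w$. Then there is a realization for which $\lambda\Omega-D-A$ has at most one negative eigenvalue.
\end{theorem}

\begin{proof}
Let $S=F_a\Omega_a^{-1}F_a^T$ and $T=F_b\Omega_b^{-1}F_b^T$. Both have nonnegative entries. The eigenvalues of $S$ are the numbers $a_u/\omega_u$ together with $m-\ell$ zeros. So $y>\lambda_1(S)$, and
\[
\G_S(y)=\frac1y\left(1+\frac1m\sum_u\frac{a_u}{y\omega_u-a_u}\right)\le w .
\]
Thus $\K_S(w)\le y$, and likewise $\K_T(w)\le z$. By Theorem \ref{thm:glue}, there is a permutation for which
\[
S+\Pi T\Pi^T=W\Omega^{-1}W^T
\]
has at most one eigenvalue greater than $\lambda$.

By \eqref{eqn:signless}, this matrix has the same nonzero eigenvalues as $\Omega^{-1/2}(D+A)\Omega^{-1/2}$. Condition \eqref{eqn:cond} gives $y>1/w$, so $\lambda>0$. Hence the latter matrix also has at most one eigenvalue greater than $\lambda$. The claim follows from Sylvester's law of inertia.
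\end{proof}

\subsection{The Random Walk}

\begin{proof}[Proof of the existence statement in Theorem \ref{thm:main}]
We may assume that $\ell,r\ge2$. Write $1/c=\sin^2\phi$ and $1/d=\sin^2\psi$ with $\phi,\psi\in(0,\pi/2)$. The hypothesis $\ell+r<m$ says that $\phi+\psi<\pi/2$, and the desired bound is
\[
\frac{\sqrt{c-1}+\sqrt{d-1}}{\sqrt{cd}}=\sin(\phi+\psi).
\]
We apply Theorem \ref{thm:weighted} with $\Omega=D$ and $w=1/s$, where
\[
s=\frac{\cos(\phi+\psi)}{\cos(\phi-\psi)}>0 .
\]
Each term of the first sum in \eqref{eqn:cond} equals $1/(y-1)$, whatever the degree of the vertex. So equality holds in the first condition exactly when
\[
y^2-(1+s)y+s\cos^2\phi=0 .
\]
This quadratic is negative at $y=1$, so its larger root exceeds $1$. Expanding $\cos(\phi+\psi)$ as $\cos(2\phi-(\phi-\psi))$ gives $s-\cos2\phi=\sin2\phi\,\tan(\phi-\psi)$. The discriminant is therefore
\[
(s-\cos2\phi)^2+\sin^22\phi=\frac{\sin^22\phi}{\cos^2(\phi-\psi)} .
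\]
The same computation applies on the right side, so we may take
\[
y=\frac{1+s}2+\frac{\sin2\phi}{2\cos(\phi-\psi)},
\qquad
z=\frac{1+s}2+\frac{\sin2\psi}{2\cos(\phi-\psi)} .
\]
These values give
\[
\lambda=y+z-s=1+\frac{\sin2\phi+\sin2\psi}{2\cos(\phi-\psi)}=1+\sin(\phi+\psi).
\]
For some realization, then, $\sin(\phi+\psi)D-A$ has at most one negative eigenvalue. That is,
\[
\sigma(B)=\lambda_2(D^{-1/2}AD^{-1/2})\le\sin(\phi+\psi). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonbip}]
For the first part, use the given sequence on the left and $nd/2$ vertices of degree $2$ on the right. Since $d>2$, Theorem \ref{thm:main} applies. A realization $B$ is the vertex-edge incidence matrix of a multigraph with the given degrees, and $BB^T=D+A$. Therefore
\[
\frac{1+\lambda_2(D^{-1/2}AD^{-1/2})}2=\sigma(B)^2\le\frac{(\sqrt{d-1}+1)^2}{2d}=\frac12+\frac{\sqrt{d-1}}d .
\]

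For the second part, let $h$ be the vector of degrees and put $m=nd/2$. The number of odd degrees is even. So we can write $h=a+b$ with nonnegative integer vectors $a$ and $b$, each of sum $m$, such that $\delta=a-b$ has entries in $\{0,\pm1\}$.

Apply Theorem \ref{thm:main} to the nonzero entries of $a$ and $b$, and pad the result with zeros to get an $n\times n$ matrix $B$. Both average degrees are at least $d/2>2$. Thus $\phi,\psi\le\arcsin\sqrt{2/d}<\pi/4$, and $\sigma(B)\le\sigma_0$, where $\sigma_0=2\sqrt{2d-4}/d$. Writing $B=ab^T/m+E$, this means that
\[
|f^TEf|\le\sigma_0\sqrt{f^TD_af}\,\sqrt{f^TD_bf}\le\frac{\sigma_0}2\,f^TDf
\qquad\text{for all }f\in\R^n .
\]
The multigraph with adjacency matrix $A=B+B^T$ has degrees $h$, and
\[
A=\frac{hh^T}{2m}-\frac{\delta\delta^T}{2m}+(E+E^T).
\]
Multiply on both sides by $D^{-1/2}$. The first term becomes the projection onto the trivial eigenvector. The second has norm at most $n/(2m)=1/d$, and the third has norm at most $\sigma_0$.

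In both parts, the running time is that of Theorem \ref{thm:main}.
\end{proof}

\subsection{The Zeta Function}

\begin{proof}[Proof of Theorem \ref{thm:ihara}]
Apply Theorem \ref{thm:weighted} with
\[
\Omega=(1+t)\Bigl(D+\frac{1-t}t\,I\Bigr),\qquad y=z=\frac1{1+t},\qquad w=\frac{1+t}{1-t}.
\]
Every denominator in \eqref{eqn:cond} equals $(1-t)/t$. So both sides of both conditions equal $1/(1-t)$. We also have $\lambda=1$ and $\Omega-D-A=H(t)/t$. This proves the first statement.

Now take the realization obtained for $t_0=1/\sqrt q$. Since $H(t_0)/t_0\preceq2\sqrt q\,I-A$, we get $\lambda_2(A)\le2\sqrt q$.

To locate the zeros, we first follow Kotani and Sunada \cite{KS}. Suppose that $H(t)f=0$ for a complex unit vector $f$, with $|t|<t_0$. Then
\[
1-(f^*Af)\,t+\kappa t^2=0,\qquad\text{where }\kappa=f^*(D-I)f\in[0,q].
\]
A nonreal root of this real equation would have $|t|^2=1/\kappa\ge t_0^2$. So $t$ is real. Since the graph is bipartite, $\det H(-t)=\det H(t)$, and it remains to count the zeros in $(0,t_0)$.

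On that interval the derivative of $H(t)/t$ is $D-I-t^{-2}I$, which is negative definite. Hence each ordered eigenvalue of $H(t)/t$ is strictly decreasing. All but the smallest are nonnegative at $t_0$, so they are positive on $(0,t_0)$. The smallest vanishes at most once.
\end{proof}

\section{A Polynomial Time Construction}\label{sec:alg}

We now make Theorem \ref{thm:glue} constructive. As in Cohen's algorithm \cite{Coh}, we fix the permutation one entry at a time and compute the conditional expected polynomials by quadrature.

\begin{theorem}\label{thm:alg}
If $S$ and $T$ are rational, a permutation satisfying Theorem \ref{thm:glue} can be found deterministically in polynomial time.
\end{theorem}

The proof of Theorem \ref{thm:main} used the rational matrices $S=F_aD_a^{-1}F_a^T$ and $T=F_bD_b^{-1}F_b^T$. So Theorem \ref{thm:alg} gives the running time claimed there.

The expectations are computed with the following form of quadrature. Its proof through exterior powers follows \cite{HPS}.

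\begin{lemma}\label{lem:formula}
Let $Q$ be the $k\times k$ matrix, in an orthonormal basis, of a uniformly random permutation of $k+1$ coordinates acting on the vectors of sum zero. For matrices $Z,U,V$ of compatible sizes, with $Z$ square,
\[
\E\det\left(Z+U\begin{bmatrix}0&Q\\Q^T&0\end{bmatrix}V\right)
=\sum_{i=0}^k\frac{(-1)^i}{\binom ki}\,[s^it^i]\det\left(Z+U\begin{bmatrix}sI&0\\0&tI\end{bmatrix}V\right).
\]
\end{lemma}

\begin{proof}
The exterior powers of the standard representation of the symmetric group are irreducible and pairwise inequivalent \cite[Proposition 3.12]{FH}. By Schur orthogonality, two distinct minors of $Q$ have product of expectation zero, while the square of an $i\times i$ minor has expectation $1/\binom ki$.

By continuity we may assume that $Z$ is invertible. Let $\Gamma=VZ^{-1}U$, and let $M$ be the block matrix containing $Q$. The determinant on the left equals
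\[
\det Z\,\det(I+\Gamma M)=\det Z\sum_{|X|=|Y|}\det\Gamma_{X,Y}\,\det M_{Y,X}.
\]
Split $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$ according to the two blocks. The minor $\det M_{Y,X}$ vanishes unless $|Y_1|=|X_2|$ and $|Y_2|=|X_1|$. In that case it equals
\[
(-1)^{|Y_1||Y_2|}\det Q_{Y_1,X_2}\,\det Q_{X_1,Y_2}.
\]
Its expectation is $(-1)^i/\binom ki$ if $X=Y$ and $|X_1|=|X_2|=i$, and is zero otherwise. The sum of $\det\Gamma_{X,X}$ over these sets $X$ is the coefficient of $s^it^i$ in $\det(I+\Gamma(sI\oplus tI))$. Multiplying by $\det Z$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $S_0$, $T_0$ and $\mu$ be as in Section \ref{sec:glue}. For a partial permutation $\tau$, define
\[
f_\tau(x)=\frac1x\,\E\,\chi(S_0+\Pi T_0\Pi^T),
\]
where $\Pi$ is a uniformly random extension of $\tau$. If $\tau$ is empty, then $\maxroot f_\tau=\mu$ by Theorem \ref{thm:quad}. If $\tau$ is a full permutation $\Pi$, then $f_\tau$ is the characteristic polynomial of the compression of $S+\Pi T\Pi^T$ to $\one^\perp$. In view of \eqref{eqn:mu}, it suffices to extend $\tau$ one entry at a time without increasing the largest root.

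Let $i_0,\dots,i_k$ be the indices on which $\tau$ is undefined, and fix one extension $\Pi_0$ of $\tau$. Then $\Pi=\Pi_0\rho$, where $\rho$ is a uniformly random permutation of these indices. Put $S_1=\Pi_0^TS_0\Pi_0$, so that
\[
xf_\tau=\E\,\chi(S_1+\rho T_0\rho^T).
\]

\emph{A good extension exists.} The polynomial $f_\tau$ is the average of the $k+1$ polynomials $g_0,\dots,g_k$ obtained by conditioning on $\rho(i_0)=i_j$. Consider applying first a uniform permutation of $i_1,\dots,i_k$, and then random swaps on the pairs $(i_0,i_1),(i_1,i_2),\dots,(i_{k-1},i_k)$ in that order. By choosing the swap probabilities we can give the image of $i_0$ any distribution. Conditioned on that image, the resulting permutation is uniform. So Theorem \ref{thm:swap} shows that every convex combination of the $g_j$ is real-rooted. Applying Lemma \ref{lem:common} repeatedly, we find a $j$ with $\maxroot g_j\le\maxroot f_\tau$.

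\emph{The polynomials can be computed.} Let $P=\E\rho$. This is the orthogonal projection onto the vectors that are constant on $\{i_0,\dots,i_k\}$. We have $\rho=P+EQE^T$, where $Q$ is as in Lemma \ref{lem:formula} and the columns of $E$ are an orthonormal basis of $\ker P$. By the Schur complement formula,
\[
\chi(S_1+\rho T_0\rho^T)=\det\begin{bmatrix}xI-S_1&\rho T_0\\ \rho^T&I\end{bmatrix}.
\]
Apply Lemma \ref{lem:formula} with $U=E\oplus E$ and $V=E^T\oplus E^TT_0$. Since $EE^T=I-P$, we obtain
\[
xf_\tau(x)=\sum_{i=0}^k\frac{(-1)^i}{\binom ki}\,[s^it^i]
\det\begin{bmatrix}xI-S_1+s(I-P)&PT_0\\ P&I+t(I-P)T_0\end{bmatrix}.
\]
The determinant is a polynomial in $x,s,t$ with rational coefficients and degree at most $m$ in each variable. It can be computed in polynomial time by interpolation.

The largest roots of rational polynomials can be compared exactly in polynomial time by root isolation. So at each of the $m$ steps we compute all the $g_j$ and choose one whose largest root is smallest.
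\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $N=D_a^{-1/2}BD_b^{-1/2}$, and let $\xi$ be its top right singular vector, with entries $\xi_v=\sqrt{b_v/m}$. The matrix $N^TN-\xi\xi^T$ has norm $\sigma(B)^2$. Its diagonal entries therefore satisfy
\[
\sum_u\frac{B_{uv}^2}{a_ub_v}-\frac{b_v}m\le\sigma(B)^2\qquad\text{for every }v .
\]
We average these inequalities with weights $b_v/m$. The entries of $B$ are integers, so $\sum_vB_{uv}^2\ge a_u$. Hence
\[
\sigma(B)^2\ge\frac1m\sum_u\frac{\sum_vB_{uv}^2}{a_u}-\sum_v\frac{b_v^2}{m^2}\ge\frac\ell m-\frac{\max_vb_v}m .
\]
The other bound follows by exchanging the two sides.
\end{proof}

We finish by checking that neither end of \eqref{eqn:window} can be improved when $c=d$. For regular sequences of fixed degree $c$, the Alon--Boppana bound gives $\min_B\sigma(B)\ge2\sqrt{c-1}/c-o(1)$. This approaches the upper end as $c$ grows.

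For the lower end, fix an integer $\gamma\ge2$ and put $h=\gamma k$. Attach $k$ leaves to every vertex of the complete bipartite graph $K_{h,h}$. The resulting graph has
\[
c=d=\frac{h+2k}{k+1}\longrightarrow\gamma+2\qquad\text{as }k\to\infty,
\]
and its largest degree is $o(\ell)$.

The matrix $N$ annihilates the vectors supported on leaves that sum to zero around each vertex of $K_{h,h}$. On their orthogonal complement, with $\theta=k/(h+k)=1/(\gamma+1)$, it has the form
\[
\begin{bmatrix}(1-\theta)J_h&\sqrt\theta\,I\\ \sqrt\theta\,I&0\end{bmatrix},
\]
where $J_h$ is the projection onto the constant vectors in $\R^h$. The singular values of this matrix are $1$ and $\theta$, each once, and $\sqrt\theta$ with multiplicity $2h-2$. So $\sigma(B)=1/\sqrt{\gamma+1}$. Thus $\sqrt c\,\sigma(B)$ tends to $\sqrt{(\gamma+2)/(\gamma+1)}$, which approaches $1$ as $\gamma$ grows.

\end{document}
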